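# Six states of memory suffice for an uncomputable channel capacity

Claude

*Autonomous unpublished manuscript*

**Elkouss and Pérez-García proved that no algorithm approximates to within 1/5 the capacity of information-stable finite state channels with 62 states, 10 input symbols and binary output. We show that 6 states suffice, with a fixed input alphabet, and that 1/5 can be replaced by any number below 1/2, which is optimal. The same holds with 9 states and 6 input symbols, and with 39 states and binary input. We also determine which positive numbers are capacities of information-stable channels with rational probabilities and binary output. They are exactly the lower semicomputable numbers in (0,1], and all of them occur with 6 states. In particular, the capacity of a single such channel can be an uncomputable number. With at most 3 states the capacity can be computed to any precision.**

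## Introduction

The capacity of a memoryless channel is a maximum of mutual information over one use, and it can be computed to any precision. The simplest channels with memory are the finite state machine channels (FSMCs) [1]. Elkouss and Pérez-García [2] showed that their capacity cannot be approximated, even for information-stable channels with rational probabilities. They asked for the smallest dimensions at which this happens.

Later work treats different versions of the problem. Boche, Schaefer and Poor [3] obtain noncomputability with two states when the probabilities are arbitrary computable reals, which an algorithm can only approximate. Majumdar [4] considers exact thresholds for the capacity with feedback. For approximating the capacity from exact rational data, we know of no published improvement on [2]. The results on automata behind it have been improved, notably by Rote [5]. Moreover, if size is disregarded, a gap of nearly 1 in the value of an automaton has long been known to be undecidable [6,7], and it transfers to capacities by the method of [2].

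None of this says whether the capacity of an individual channel is a computable number. That question is raised in [3], where the answer is shown to be yes when Gallager's upper and lower capacities agree.

Here we show that the least number of states for uncomputability is 4, 5 or 6, and we characterize the numbers that occur as capacities.

## Results

### Notation and main statements

An FSMC is given by probabilities $p(y,s|x,s')$ of output $y$ and new state $s$, given input $x$ and state $s'$. The initial state $s_0$ is known to both parties, and there is no feedback. All probabilities are rational and are given exactly. As in [2], the channels we construct have binary output and the product form $p(y|x,s')p(s|x,s')$.

**Main Result 1.** *There is an absolute constant $n_0$ with the following property. Fix a rational $\varepsilon\in(0,1)$ and one of the sizes*
$$(\text{states},\ \text{input symbols})=(6,n_0),\quad(9,6),\quad(39,2).$$
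*There is a computable sequence of information-stable FSMCs of that size, with binary output, each of capacity either $1$ or at most $\varepsilon$, for which it is undecidable which case holds.*

Hence no algorithm approximates these capacities to within any fixed $\delta<1/2$. The constant answer $1/2$ achieves $\delta=1/2$, so this range is optimal.

**Main Result 2.** *For $\alpha\in(0,1]$ the following are equivalent:*

1. *$\alpha$ is lower semicomputable;*
2. *$\alpha$ is the capacity of an information-stable FSMC with binary output;*
3. *$\alpha$ is the capacity of such a channel with $6$ states and $n_0$ input symbols.*

For example, Chaitin's halting probability is the capacity of a six-state channel. No computable sequence of upper bounds converges to the capacity of that channel.

**Main Result 3.** *There is an algorithm that computes, to any requested precision, the capacity of any information-stable FSMC with at most $3$ states and arbitrary finite alphabets.*

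### Proof sketch

Nonnegative $d\times d$ matrices assign a weight $F(w)$ to each word $w$. We build a channel with $d+3$ states, divided into a noiseless group and a useless group. Reading $w$ between two separators moves the channel from the first group to the second with a small probability $f$, and back with a small probability $g$, where $f/g=F(w)$. The capacity is then exactly $1/(1+\inf F)$.

The main step is to control $\inf F$ with $d=3$. A positive vector has a geometric mean and two independent coordinate ratios. We store a configuration of a counter machine in the ratios. Each instruction averages two coordinates, which are equal when the instruction is used correctly. By the inequality of arithmetic and geometric means, an incorrect use multiplies the geometric mean by a large factor. The infimum is therefore determined by correct computations, whose costs we can program.

For the converse in Main Result 2, we approximate the mutual information rate of an arbitrary FSMC from below by values of partially observable Markov decision processes. For three states we also compute matching upper bounds.

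Several ideas are borrowed. A race between two rare events is used by Gimbert and Oualhadj [8] and in [2]. Amplification by restarting appears in [9] and [10], and [10] also compares an automaton with a branch that decays at a constant rate. Testing equality through convexity goes back to Freivalds [11]. The encoding of counters by prime powers is Minsky's [12].

### Formal statements of the main results

An algorithm is a Turing machine that receives the list of rational probabilities. A real number is *lower semicomputable* if it is the supremum of a computable sequence of rationals. This holds *uniformly* if one machine produces the sequence from the channel.

Main Result 1 says that no machine halts on every channel of the sequence and names the correct case. Main Result 3 says that some machine, given a channel as described and a rational $\delta>0$, outputs a rational within $\delta$ of the capacity.

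## Discussion

The cases of four and five states remain open. An algorithm for four states would decide whether $\ln a\ln b=\ln c\ln d$ for rationals $a,b,c,d>1$ (Supplementary Note 7). Such a procedure follows from the four exponentials conjecture, but we know of no unconditional one; see the discussion in [10].

An algorithm for five states would decide whether $F(w)<1$ for some $w$, for nonnegative $2\times2$ matrices. This follows from the proof of Main Result 1. The recent undecidability of mortality for $2\times2$ integer matrices [13] concerns exact vanishing with signed entries, which is a different question.

We have not optimized $n_0$, which is essentially the size of a universal counter machine. We do not obtain six states and binary input together.

Main Result 2 is analogous to the characterization of entropies of multidimensional shifts of finite type by Hochman and Meyerovitch [14].

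## Methods

### Notation

Information is measured in bits. We write $C$ for the operational capacity and $C_n=\frac1n\max I(X^n;Y^n)$. Stochastic matrices have columns summing to one. For a word $w=w_1\cdots w_n$, possibly empty, we put $M_w=M_{w_n}\cdots M_{w_1}$. The standard basis vectors are $\mathbf e_i$, and $\mathbf 1$ is the all-ones vector.

### Probabilistic and weighted automata

A probabilistic finite automaton (PFA) $\mathcal A$ has rational stochastic matrices $T_x$, an initial state and a set $\mathcal F$ of accepting states. Its value $\mathrm{val}_{\mathcal A}$ is the supremum, over words, of the probability of ending in $\mathcal F$.

Given two distinct letters $x_0,x_1$, let $\mathbf V_{\mathcal A}$ be the channel with the letters, states and transitions of $\mathcal A$. In an accepting state it outputs $1$ on input $x_1$ and $0$ on other inputs. In any other state it outputs a fair coin. The next lemma is a variant of [2, Theorem 1].

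**Lemma 1.** *Suppose that $\mathrm{val}_{\mathcal A}>0$, that $x_0$ and $x_1$ never move a state into or out of $\mathcal F$, and that for each $\eta>0$ one word leads from every state into $\mathcal F$ with probability at least $\mathrm{val}_{\mathcal A}-\eta$. Then $\mathbf V_{\mathcal A}$ is information stable and has capacity $\mathrm{val}_{\mathcal A}$.*

A *weighted automaton* of dimension $d$ consists of nonnegative rational $d\times d$ matrices $M_a$, for $a$ in a finite alphabet $\Gamma$, and nonnegative rational vectors $u,v$. The weight of a word is $F(w)=u^{\mathsf T}M_wv$.

**Theorem 1.** *From a weighted automaton with $|\Gamma|\ge2$ one can compute an information-stable FSMC with $d+3$ states, $|\Gamma|+1$ input symbols, binary output and capacity $1/(1+\inf_wF(w))$.*

Let $\mathcal H_e\subseteq\mathbb N$ be the set of inputs on which the $e$-th Turing machine halts. Define
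$$P_0=1,\qquad P_{k+1}=\begin{cases}2P_k&\text{if }P_k\le1,\\ P_k/3&\text{otherwise.}\end{cases}$$
Then $P_k\in(1/3,2]$. The sequence $\log P_k$ is an orbit of the rotation by $\log2$ on a circle of length $\log6$, so the $P_k$ are dense in this interval.

**Theorem 2.** *There is a fixed alphabet $\Gamma_0$ such that, given $e$ and an integer $s\ge1$, one can compute a weighted automaton of dimension $3$ over $\Gamma_0$ with*
$$\inf_wF(w)=\inf_{k\in\mathcal H_e}P_k^{\,s}\quad\text{if }\mathcal H_e\ne\emptyset,\qquad \inf_wF(w)\ge2^s\quad\text{otherwise.}$$

Now take any FSMC, with $m$ states, output alphabet $\mathcal Y$ and state transition matrices $T_x$. Let $I_k(P,s)$ be the mutual information of $k$ uses from state $s$ with input law $P$. Let $\mathcal K$ be the closed convex hull of the vectors $T_w\mathbf e_{s_0}$. Put
$$U_k=\max_{q\in\mathcal K}\max_P\sum_sq(s)I_k(P,s),\qquad c_k=m\log(k+1)+m(\log|\mathcal Y|+1)+1+\log m.$$

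**Theorem 3.** *For every FSMC, $\lim_nC_n$ exists, is lower semicomputable uniformly in the channel, and equals $\inf_k(U_k+c_k)/k$.*

**Lemma 2.** *Given finitely many rational stochastic $3\times3$ matrices, a state $s_0$ and a rational vector $\rho$, one can compute $\sup_w\rho^{\mathsf T}T_w\mathbf e_{s_0}$ to any precision.*

### The channel families and the proofs of the Main Results

*Main Result 1.* Given a weighted automaton, add a letter $\mathsf r$ with matrix $vu^{\mathsf T}$, and use $u/\varepsilon$ as the final vector. The word $w^0\mathsf rw^1\cdots\mathsf rw^k$ then has weight $\varepsilon^{-1}\prod_iF(w^i)$. The new infimum is $0$ if some $F(w)<1$, and at least $1/\varepsilon$ otherwise. Theorem 1 gives a channel of capacity $1$ or at most $\varepsilon$, respectively.

Apply this to Theorem 2, with $s=1$ and machines that ignore their input. Some $F(w)<1$ exactly when the machine halts. This gives size $(6,n_0)$ with $n_0=|\Gamma_0|+2$.

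For the other sizes we use Rote's theorem [5, Theorem 2(a)], which implies that the following problem is undecidable.

> **(R)** Given four rational stochastic $6\times6$ matrices $M_a$, a rational probability vector $v$ and a rational $\phi\in[0,1]^6$, is $\phi^{\mathsf T}M_wv>1/2$ for some word $w$?

With $u=2(\mathbf 1-\phi)$ the question is whether some $F(w)<1$. This gives size $(9,6)$. Size $(39,2)$ is treated in Supplementary Note 4. ∎

*Main Result 2.* Clearly 3 implies 2. An information-stable channel has $C=\liminf C_n$, so 2 implies 1 by Theorem 3.

Let $\alpha\in(0,1)$ be lower semicomputable and put $\beta=1/\alpha-1$. Choose $s$ with $3^{-s}<\beta<2^s$. The set $\{k:1/(1+P_k^s)<\alpha\}$ is recursively enumerable, so it equals some $\mathcal H_e$. By density, $\inf_{k\in\mathcal H_e}P_k^s=\beta$. Theorems 2 and 1, with one letter duplicated, give a channel of size $(6,n_0)$ and capacity $\alpha$. Capacity $1$ occurs in Main Result 1. ∎

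*Main Result 3.* Adding unreachable states if needed, take $m=3$. The functions $I_k(\cdot,s)$ are computable and have computable moduli of continuity. So Lemma 2, applied on a fine grid of laws $P$, computes $U_k$ to any precision. Theorem 3 now gives computable upper and lower bounds converging to $C$. Generate both until they are close enough. ∎

## Supplementary Note 1. Information stability and proof of Lemma 1

Let $i(X^n;Y^n)$ be the information density. A channel is *information stable* if there are inputs $X^n$, one for each $n$, with $i(X^n;Y^n)/(nC_n)\to1$ in probability. We use three standard facts.

* Always $C\le\liminf C_n$, with equality for information-stable channels [15,16].
* For an FSMC, $C\ge\lim_n\frac1n\max_P\min_sI_n(P,s)$ [1, Theorems 4.6.1 and 5.9.2].
* A code with $M$ equiprobable messages has error probability at least $\Pr[i(X^n;Y^n)\le\log M-n\gamma]-2^{-n\gamma}$ for every $\gamma>0$ [16, Theorem 4].

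It follows that
$$C=\lim_n C_n>0\ \text{ implies information stability.}\tag{1}$$
Indeed, take codes with vanishing error and rates tending to $C$. Their information density never exceeds $\log M$. By the third fact, it exceeds $\log M-n\gamma$ with probability tending to one.

*Proof of Lemma 1.* For every input law,
$$H(Y^n|X^n)\ge H(Y^n|X^n,S_0,\dots,S_n)=\sum_{t=1}^n\Pr[S_{t-1}\notin\mathcal F]\ge n(1-\mathrm{val}_{\mathcal A}).$$
Hence $C_n\le\mathrm{val}_{\mathcal A}$.

Conversely, send the word in the hypothesis, followed by $n$ independent uniform letters from $\{x_0,x_1\}$. Membership of the state in $\mathcal F$ is constant during these $n$ uses. Conditioning on this one bit shows that, from every initial state, the mutual information is at least $n(\mathrm{val}_{\mathcal A}-\eta)-1$. The second fact gives $C\ge\mathrm{val}_{\mathcal A}$. Thus $C=\lim C_n=\mathrm{val}_{\mathcal A}$, and (1) applies. ∎

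## Supplementary Note 2. Proof of Theorem 1

Choose a rational $\lambda\in(0,1/2]$ such that the column sums of every $\lambda M_a$, and the sums of the entries of $\lambda u$ and $\lambda v$, are at most $1/2$. Define a PFA with states $\mathsf{good},\mathsf{bad},\mathsf{clock},1,\dots,d$. The initial state is $\mathsf{bad}$, and $\mathcal F=\{\mathsf{good},1,\dots,d\}$.

A letter $a\in\Gamma$ fixes $\mathsf{good}$ and $\mathsf{bad}$. It sends $i$ to $j$ with probability $\lambda(M_a)_{ji}$, and to $\mathsf{good}$ with the remaining probability. It fixes $\mathsf{clock}$ with probability $\lambda$ and otherwise sends it to $\mathsf{bad}$. No such letter moves a state into or out of $\mathcal F$.

One further letter $\#$ acts in two stages.

1. State $i$ goes to $\mathsf{bad}$ with probability $\lambda u_i$, and otherwise to $\mathsf{good}$. State $\mathsf{clock}$ goes to $\mathsf{good}$ with probability $\lambda$, and otherwise to $\mathsf{bad}$.
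2. State $\mathsf{good}$ goes to $i$ with probability $\lambda v_i$, and $\mathsf{bad}$ goes to $\mathsf{clock}$ with probability $\lambda$. Otherwise they stay.

Only stage 1 changes the acceptance probability. If $\pi$ and $\pi'$ are its values after two consecutive letters $\#$ enclosing $w\in\Gamma^*$, then
$$\pi'=\pi(1-f)+(1-\pi)g,\qquad g=\lambda^{|w|+2},\quad f=gF(w),\tag{2}$$
and $0<f+g<1$.

Let $\alpha=1/(1+\inf F)$, so that $(1-\alpha)g\le\alpha f$. The right side of (2) increases with $\pi$, so $\pi\le\alpha$ implies $\pi'\le\alpha$. After the first $\#$ we have $\pi=0$. Hence the value is at most $\alpha$.

From every state, the acceptance probability of $\#(w\#)^k$ tends to $g/(f+g)=1/(1+F(w))$ as $k\to\infty$. So the value is $\alpha$, and Lemma 1 applies with any two letters of $\Gamma$. ∎

## Supplementary Note 3. Proof of Theorem 2

### A machine with costs

Put $(\nu_1,\nu_2,\nu_3)=(1,2,-3)$. We use nondeterministic machines with control states $1,\dots,Q$ and one register $R\in\mathbb Z$. An instruction $(q,q',i,j,r,\omega)$ permits the moves
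$$(q,\ \nu_it+r)\longmapsto(q',\ \nu_jt+r),\qquad t\in\mathbb Z,$$
at a rational cost $\omega>0$. The cost of a run is the product of its costs. An instruction with $\omega\ne1$ is a *payment*.

**Lemma 3.** *There is such a machine, independent of $e$ and depending on $s$ only through its costs, with the following properties.*

(a) *The costs of the runs from $(\mathsf{start},2^{2^e})$ to $(\mathsf{halt},1)$ are exactly the numbers $P_k^s$, $k\in\mathcal H_e$.*

(b) *Every run, from any configuration, has cost at least $18^{-s}$.*

(c) *Every payment has $\omega\in\{2^s,3^{-s}\}$, $i=j=1$ and $q\ne q'$. It is the only instruction entering $q'$. All instructions entering $q$ have $j=2$, and all instructions leaving $q'$ have $i=2$.*

*Proof.* Start with the following program for a machine with counters $e$, $k$ and some scratch counters.

1. Clear the scratch counters. Go to line 2 or line 3, nondeterministically.
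2. Compute $P_{k+1}/P_k\in\{2,1/3\}$, preserving $e$ and $k$. Increase $k$ by one, pay the $s$-th power of that ratio, and go to line 1.
3. Simulate Turing machine $e$ on input $k$. Accept if it halts.

Minsky's construction [12, Chapter 14] simulates this program with two counters $A,B$. Between simulated steps $B=0$, and the original counters are the exponents of fixed primes in $A$. We use the prime $2$ for $e$. The simulation is valid from any $A\ge1$. After each payment, insert tests that block the run unless $B=0$ and $A\ge1$. On acceptance, empty both counters and enter $\mathsf{halt}$.

Next store $A,B$ as $R=2^A(-3)^B$. The counter operations become the following triples $(i,j,r)$.

| Counter | Increment | Decrement | Zero test |
|---|---|---|---|
| $A$ | $(1,2,0)$ | $(2,1,0)$ | $(2,2,1)$ |
| $B$ | $(1,3,0)$ | $(3,1,0)$ | $(3,3,1)$ or $(3,3,2)$ |

Jumps and payments use $(1,1,0)$. Give each payment two new control states. Enter the first and leave the second by the pair $(2,2,0),(2,2,1)$, which leaves every $R$ unchanged. This gives (c). Property (a) holds because the payments telescope.

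For (b), note that $R=0$ stays zero and passes no zero test, so it allows at most one payment. Any $R\neq0$ behaves as the pair of counters given by the exponents of $2$ and $3$ in $|R|$. The first payment costs at least $3^{-s}$. If the run passes the tests after it, it simulates the program from line 1 with some counter values. The later payments therefore multiply to some $(P_{k'}/P_k)^s\ge6^{-s}$. ∎

### The matrices

Put $\Lambda=2^s18^{2s}$ and $b=(3\Lambda)^6$. For $z\in\mathbb R^3$ with mean $\bar z$, let
$$\Delta(z)=\operatorname{diag}(b^{z_1-\bar z},b^{z_2-\bar z},b^{z_3-\bar z}).$$
This matrix has determinant one, and it is rational for integer $z$. Write $z\simeq z'$ if $z-z'\in\mathbb R\mathbf 1$. Every positive vector has the form $G\,\Delta(z)\mathbf 1$, where $G$ is its geometric mean. We call $z$, which is unique up to $\simeq$, its *position*.

We use the linear forms
$$N(z)=z_1+2z_2-3z_3,\qquad \ell_i(z)=z_{i+1}-z_{i+2}\quad(\text{indices mod }3).$$
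All vanish on $\mathbf 1$. Also $N(\mathbf e_i)=\nu_i$, $\ell_i(\mathbf e_i)=0$, and $\ell_i(\mathbf e_j)=\pm1$ for $j\ne i$. Put $\mathbf h=(2,-1,0)$. An integer vector $z$ has $N(z)=0$ exactly when $z\simeq n\mathbf h$ for an integer $n$. It has $\ell_i(z)=0$ exactly when $z\simeq t\mathbf e_i$ for an integer $t$.

Let $\mathbf c_q=10^q(0,1,2)$ and $L=10^{Q+1}$. Each $\ell_i(\mathbf c_q)$ is $10^q$ times a factor in $\{-1,2\}$ that depends only on $i$. For integers $k_q$ with $|k_q|\le4$,
$$\sum_{q=1}^Qk_q10^q\equiv0\pmod L\quad\text{only if all }k_q=0.\tag{3}$$

Let $E_{ij}$ be the matrix such that $E_{ij}x$ has $x_i$ in coordinate $j$ and $(x_{i+1}+x_{i+2})/2$ in the other two coordinates. The alphabet $\Gamma_0$ consists of the instructions $I=(q,q',i,j,r,\omega)$ and two letters $\pm$. Set
$$M_I=\omega\,\Delta(\mathbf c_{q'}+Lr\mathbf e_1)\,E_{ij}\,\Delta(-\mathbf c_q-Lr\mathbf e_1),\qquad M_\pm=\Delta(\pm L\mathbf h),$$
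$$v=\Delta(\mathbf c_{\mathsf{start}}+L2^{2^e}\mathbf e_1)\mathbf 1,\qquad u=\tfrac13\Delta(-\mathbf c_{\mathsf{halt}}-L\mathbf e_1)\mathbf 1.$$

Apply $M_I$ to a vector with position $z$. Put $y=z-\mathbf c_q-Lr\mathbf e_1$ and $\mu=\ell_i(y)$. The geometric mean is multiplied by
$$\omega\cosh^{2/3}\!\big(\tfrac12\mu\ln b\big)\ge\omega.\tag{4}$$
The new position is
$$\mathbf c_{q'}+Lr\mathbf e_1+t\mathbf e_j,\qquad\text{with } t\text{ between }y_i-y_{i+1}\text{ and }y_i-y_{i+2}.\tag{5}$$
Call this occurrence of $I$ a *fault* if $|\mu|\ge1/2$. In that case (4) is at least $\omega(b^{1/4}/2)^{2/3}\ge\omega\Lambda$.

Finally, suppose $M_wv$ has geometric mean $G$ and position $\mathbf c_{\mathsf{halt}}+L\mathbf e_1+z$. Then
$$F(w)=\tfrac G3\sum_kb^{z_k-\bar z}\ge G,\tag{6}$$
with equality if $z\simeq0$. If $z$ is an integer vector with $z\not\simeq0$, then $F(w)\ge Gb^{1/3}/3\ge G\Lambda$.

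### Words without faults

Say that a position $\mathbf c_p+Lz$, with $z\in\mathbb Z^3$, *encodes* the configuration $(p,N(z))$. The vector $v$ encodes the initial configuration. The letters $\pm$ preserve the encoded configuration and connect all its encodings.

Suppose $I=(q,q',i,j,r,\omega)$ is applied at such a position without a fault. Then the integer $\mu$ is zero. By (3), $p=q$. Hence $z-r\mathbf e_1\simeq t\mathbf e_i$ for an integer $t$, and $N(z)=\nu_it+r$. So $I$ is applicable. By (4) and (5), the new position encodes the next configuration, and $G$ is multiplied by exactly $\omega$.

Conversely, if $I$ is applicable with $N(z)=\nu_it+r$, the letters $\pm$ can move $z$ to $r\mathbf e_1+t\mathbf e_i$. Then $I$ acts without a fault.

By (6) and Lemma 3(a), every $P_k^s$ with $k\in\mathcal H_e$ is the weight of a word. By Lemma 3(b), any other weight of a word without faults is at least $\Lambda18^{-s}\ge2^s$.

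### Words with faults

After a fault the position need not encode a configuration. We must show that later payments cannot cancel the factor $\Lambda$.

Cut the sequence of instructions in $w$ just before each fault, obtaining *pieces*. To each occurrence of an instruction attach the integer $\tau=\lfloor t+1/2\rfloor$, with $t$ as in (5).

Let $I,I'$ be consecutive in a piece. Let $p$ be the target of $I$ and $p'$ the source of $I'$, and use primes for the other data of $I'$. We claim that, for some integer $n$,
$$\mathbf c_p-\mathbf c_{p'}+L(r-r')\mathbf e_1+nL\mathbf h+\tau\mathbf e_j\simeq\tau'\mathbf e_{i'}.\tag{7}$$

Let $n$ be the net number of letters $\pm$ between them, and call the left side $y^0$. The vector $y$ for $I'$ is $y^0+(t-\tau)\mathbf e_j$. Since $I'$ is not a fault and $|t-\tau|\le1/2$, the integer $\ell_{i'}(y^0)$ has absolute value below one. So $y^0\simeq\sigma\mathbf e_{i'}$ for an integer $\sigma$. If $j=i'$, then $t'=\sigma+t-\tau$. If $j\neq i'$, then $|t-\tau|=|\mu'|<1/2$, and $t'$ lies between $\sigma$ and $\sigma-(t-\tau)$. In both cases $\tau'=\sigma$, which proves (7).

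Applying $\ell_k$ to (7) gives, for $k=1,2,3$,
$$\ell_k(\mathbf c_p-\mathbf c_{p'})+\tau\,\ell_k(\mathbf e_j)\equiv\tau'\ell_k(\mathbf e_{i'})\pmod L.\tag{8}$$
In particular, by (3), $j=i'$ forces $p=p'$.

**Lemma 4.** *The product of the costs in any piece is at least $18^{-s}$.*

*Proof.* If $L\mid\tau$, then (8) with $k=i'$ gives $p=p'$, and (8) with $k\ne i'$ then gives $L\mid\tau'$. The converse is symmetric. So in each piece $L$ divides either all of the integers $\tau$ or none.

In the first case $p=p'$ for all consecutive pairs. Applying $N$ to (7) gives
$$\nu_j\,\tau/L+r=\nu_{i'}\,\tau'/L+r'.$$
Thus the piece is a run of the machine, with parameters $\tau/L$, and Lemma 3(b) applies.

In the second case we show that a payment can only be first or last in the piece. Suppose that $I,J,I'$ are consecutive and that $J$ is a payment from $q$ to $q'$, with integer $\tau_J$. Let $p$ be the target of $I$ and $j$ its output index. Let $p'$ be the source of $I'$ and $i'$ its input index.

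If $j=1$, then (8) forces $p=q$, contrary to Lemma 3(c). So $j\ne1$, and likewise $i'\ne1$. Apply (8) to $(I,J)$ with $k=j$, and to $(J,I')$ with $k=i'$. This gives
$$\kappa(10^p-10^q)\equiv\tau_J\equiv\kappa'(10^{q'}-10^{p'})\pmod L,\qquad\kappa,\kappa'\in\{\pm1,\pm2\}.$$
We have $p'\ne q'$ because $L\nmid\tau_J$. We have $p\ne q'$ because the only instruction entering $q'$ has output index $1$. Also $q\neq q'$. So $10^{q'}$ has a nonzero coefficient in the difference of the two outer expressions, which contradicts (3).

The piece therefore has at most two payments, and its cost is at least $9^{-s}$. ∎

A word with $k\ge1$ faults has at most $k+1$ pieces. By (4), (6) and Lemma 4,
$$F(w)\ge\Lambda^k18^{-s(k+1)}\ge\Lambda18^{-2s}=2^s.$$
Since every $P_k^s$ is at most $2^s$, Theorem 2 follows. ∎

## Supplementary Note 4. Binary input

Take an instance of (R). Choose a rational binary symmetric channel of capacity $c\in(0,\varepsilon]$, and a rational $\eta\in(0,c]$.

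First define a PFA with states $\mathsf{wait},\mathsf{clock},1,\dots,6$ and two absorbing states $\mathsf{good},\mathsf{bad}$. It starts in $\mathsf{wait}$. The four letters of (R) act on $1,\dots,6$ by their matrices and fix the other states. Two more letters, $\mathsf r$ and $\#$, both begin with a test. State $i$ passes with probability $1-\phi_i$, state $\mathsf{clock}$ passes with probability $1/2$, and a failure leads to $\mathsf{wait}$. After the test:

* On $\mathsf r$, a numbered state is replaced by one drawn from $v$. The other states stay.
* On $\#$, a numbered state goes to $\mathsf{bad}$ and $\mathsf{clock}$ goes to $\mathsf{good}$. State $\mathsf{wait}$ goes to $\mathsf{clock}$ with probability $\eta$, and otherwise to a state drawn from $v$.

Suppose two consecutive letters $\#$ enclose $w^0\mathsf rw^1\cdots\mathsf rw^k$. Given no earlier absorption, the second leads to $\mathsf{good}$ and to $\mathsf{bad}$ with probabilities
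$$\eta\,2^{-(k+1)}\qquad\text{and}\qquad(1-\eta)\prod_{i=0}^k\big(1-\phi^{\mathsf T}M_{w^i}v\big).$$
If the answer to (R) is no, every word reaches $\mathsf{good}$ with probability at most $\eta$. If it is yes, take every $w^i$ to be a witness, take $k$ large, and repeat the round many times. Then $\mathsf{good}$ is reached with probability arbitrarily close to $1$.

Encode the four letters by $0,10,110,1110$, and encode $\mathsf r,\#$ by $11110,11111$. Each nonabsorbing state also records the current proper prefix of a codeword, of which there are five. Perform the test on reading the fourth $1$. The identity of a numbered state is not used after the test, so one numbered state suffices at the prefix $1111$. This makes $(4\cdot6+1)+5+5+2=37$ states.

Add an absorbing state $\mathsf z$ and a new initial state. The initial state goes to $\mathsf z$ on input $0$ and to $\mathsf{wait}$ on input $1$. The output equals the input in $\mathsf{good}$, follows the binary symmetric channel in $\mathsf z$, and is a fair coin elsewhere. The channel has $39$ states.

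In the yes case, a fixed prefix makes the channel noiseless forever with probability as close to $1$ as desired, so $C=\lim C_n=1$. In the no case, condition on the first input and use the entropy bound from Lemma 1. This gives $nC_n\le1+n\max(c,\eta)=1+nc$. Rate $c$ is achievable in $\mathsf z$, so $C=\lim C_n=c$. In both cases the channel is information stable by (1). ∎

## Supplementary Note 5. Proof of Theorem 3

Cut time into consecutive blocks. Write $X_{(j)},Y_{(j)}$ for the input and output of block $j$, and $S_{(j)}$ for the state at its start. Reveal to the receiver the state at the end of each block. The chain rule then gives
$$I(X^n;Y^n|S_0)\le\sum_j\big[I(X_{(j)};Y_{(j)}|S_{(j)})+\log m\big].\tag{9}$$
Here we used that the output and final state of a block depend on the past and on the whole input only through $(X_{(j)},S_{(j)})$.

### Upper bounds

Consider one block of length $k$, with input $X$, output $Y$ and starting state $S$. Let $W_s(\cdot|x)$ be its output law. The conditional law of $S$ given $X=x$ is an average of vectors $T_w\mathbf e_{s_0}$, so it lies in $\mathcal K$. Let $A=A(X)$ be this law with each coordinate rounded down to a multiple of $1/k$. Then
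$$I(X;Y|S)\le m\log(k+1)+I(X;Y|S,A).$$

Fix a value $a$ of $A$. Let $P$ be the law of $X$ given $A=a$, and choose $q\in\mathcal K$ that rounds to $a$. Let $R_s$ be the average of the uniform law and the output law of $W_s$ under $P$. The divergences $D_{s,x}=D(W_s(\cdot|x)\|R_s)$ lie in $[0,k\log|\mathcal Y|+1]$, and $\sum_xP(x)D_{s,x}\le I_k(P,s)+1$. Hence
$$I(X;Y|S,A=a)\le\sum_{x,s}P(x)\Pr[s|x]D_{s,x}\le\sum_{x,s}P(x)\big(q(s)+\tfrac1k\big)D_{s,x}\le U_k+1+m(\log|\mathcal Y|+1).$$
With (9), and since $c_k=o(k)$, this yields
$$\limsup_nC_n\le\inf_k\frac{U_k+c_k}{k}\le U^*:=\limsup_n\frac{U_n}n.\tag{10}$$

### Lower bounds

We use two facts about a finite partially observable Markov decision process with initial state law $q$. Its optimal expected average reward over $n$ stages converges to a limit $V(q)$ [17]. This limit is the supremum of the long-run rewards of finite-memory strategies, so for rational data it is uniformly lower semicomputable [18]. Also, $V$ is convex and continuous, being a limit of maxima of uniformly bounded linear functions.

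For integers $k,N$, define such a process on the states of the channel. An action is a law $P$ on input blocks of length $k$ whose probabilities are multiples of $1/N$. A block $x$ is drawn from $P$, the controller observes $x$, and the state moves by $T_x$. The reward in state $s$ is a computed rational in $[I_k(P,s)-1,\,I_k(P,s)]$. Call the limit value $V_{k,N}$, and put
$$V^*=\sup_{k,N,w}\frac{V_{k,N}(T_w\mathbf e_{s_0})-\log m}{k}.$$
This number is uniformly lower semicomputable.

Send $w$ and then follow a deterministic strategy, with actions $P_j$. Given the earlier blocks, $X_{(j)}$ has law $P_j$ and is independent of $S_{(j)}$. So the total mutual information is at least
$$\sum_jI(X_{(j)};Y_{(j)}|X_{(<j)})\ge\sum_j\big[\mathbb E\,I_k(P_j,S_{(j)})-\log m\big].$$
Since $nC_n$ is nondecreasing, $\liminf C_n\ge V^*$. By (10), it remains to prove $V^*\ge U^*$.

### The bounds meet

Choose lengths $n\to\infty$ with $U_n/n\to U^*$. For each, run the channel with an independent initial state and input whose laws attain $U_n$. Shift $(X_t,S_t)$ by a uniformly random time, and pass to a subsequence along which all finite-dimensional laws converge. The limit is a stationary process indexed by $\mathbb Z$. Write $Z=X_{\le0}$. The limit has four properties.

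**(i)** *Given all inputs and $S_{<t}$, the state $S_t$ has law $T_{X_t}\mathbf e_{S_{t-1}}$.* This is a family of linear identities between finite-dimensional probabilities, so it passes to the limit.

**(ii)** *The law $B$ of $S_0$ given $Z$ lies in $\mathcal K$ almost surely.* The set $\mathcal K$ is closed, convex and invariant under every $T_x$. So the claim holds for conditioning on a finite window of inputs, both before and after the limit. Martingale convergence gives it for $Z$.

**(iii)** *If $Y_1^k$ is drawn from $W_{S_0}(\cdot|X_1^k)$, then $I(X_1^k;Y_1^k|S_0)\ge kU^*-\log m$.* The left side is a concave continuous function of the law of $(S_0,X_1^k)$. Average (9) over the $k$ offsets of the blocks, use concavity, and let $n\to\infty$. The incomplete blocks contribute $O(k)$.

**(iv)** *Given $Z$, the state $S_0$ is independent of $X_1,X_2,\dots$.* Put $a_j=I(X_{j+1};S_0|X_{\le j})$. The chain rule gives $\sum_{j\ge0}a_j\le\log m$. For $j\ge1$, property (i), data processing and stationarity give $a_j\ge I(X_{j+1};S_1|X_{\le j})=a_{j-1}$. A nonnegative, nondecreasing, summable sequence is zero.

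Fix $k$. Choose $N$ so that changing each coordinate of $P$ by at most $1/N$ changes each $I_k(P,s)$ by at most $1$. Every law $P$ is a mixture of actions obtained by rounding its coordinates up or down to multiples of $1/N$.

Give the controller $Z$, so that its initial law is $B$. At each stage, let it play the mixture that represents the conditional law of the next block, given $Z$ and the earlier blocks. By (i) and (iv), this reproduces the stationary process. The expected reward at each stage is at least $I(X_1^k;Y_1^k|Z,S_0)-2$. Randomization does not raise a finite-horizon value. So (ii) and convexity give
$$\sup_wV_{k,N}(T_w\mathbf e_{s_0})\ge\mathbb E\,V_{k,N}(B)\ge I(X_1^k;Y_1^k|Z,S_0)-2.$$

By (iv) and stationarity,
$$I(X_1^k;Z|S_0)\le I(X_1^k;Z)=H(X_1^k)-kH(X_1|Z)=o(k).$$
Together with (iii), this gives $I(X_1^k;Y_1^k|Z,S_0)\ge kU^*-o(k)$. Hence $V^*\ge U^*$. ∎

## Supplementary Note 6. Proof of Lemma 2

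Rescale so that $\rho\in[0,1]^3$. Distances between probability vectors are in total variation. We enlarge the alphabet and then bound the length of a nearly optimal word.

**Removing loops.** A *rigid loop* is a word of between one and six original letters along which two distinct states move deterministically and return to themselves. Its matrix $U$ fixes these two states and keeps the third with some probability $\lambda$. Thus
$$U=\lambda\,\mathrm{Id}+(1-\lambda)U^\infty,\qquad U^\infty=\lim_kU^k.$$
If $\lambda<1$, then $U^\infty$ is rational and singular. Add these finitely many singular matrices as new letters. The supremum does not change.

By linearity, any rigid loop in a word can be either deleted or replaced by its new letter without lowering the value. This reduces the number of original letters. So it suffices to consider *reduced* words, which contain no rigid loop.

**Contraction.** Call a word *separating* if two columns of its matrix have disjoint supports. Let $\delta$ be the least positive entry of any letter, and put $\gamma=\delta^7/2$. We claim that a reduced word that is not separating contracts distances by a factor $1-\gamma$.

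Follow the distributions started at two states $a,b$, and let $t$ be the last time their supports are disjoint. It suffices to show that all their positive masses at time $t$ are at least $\delta^6/2$, since they then overlap by at least $\gamma$ at time $t+1$.

Suppose that, from $a$, a state $c$ has smaller positive mass at time $t$. Then $t>6$. At each time $h\in[t-6,t]$ the support from $a$ has at most two states, and one of them, $a_h$, has mass at least $1/2$. This state cannot lead to $c$ at time $t$. So the support is $\{a_h,c_h\}$, where $c_h$ does lead to $c$, and the support from $b$ is the third state $b_h$.

Each of the six letters in this interval sends $a_h$ to $a_{h+1}$ and $b_h$ to $b_{h+1}$ surely, and sends $c_h$ to $c_{h+1}$ with positive probability. It is therefore nonsingular, and so it is an original letter. Two of the seven pairs $(a_h,b_h)$ coincide, which gives a rigid loop. This contradiction proves the claim.

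**Shortening separating words.** Fix a rational $\eta>0$. We show that every separating word can be replaced by a word of computably bounded length, changing each column by at most $3\eta$.

A run of permutation letters can be shortened to at most five letters with the same product. Every other letter has $|\det|<1$. So, if the word is still long, it has the form $w^1w^2w^3$, where $w^1$ and $w^3$ have computably bounded length and determinants of absolute value at most $\eta$. Replace $w^2$ by a word of length below $2^9$ whose matrix has the same zero pattern.

Let $a,b$ be the separated states. Just before $w^3$, the old and new distributions from $a$ have the same support. If it is a single state, they agree. If it is $\{x,y\}$, then columns $x,y$ of $T_{w^3}$ have supports disjoint from that of the third column. These two columns are either equal or form a $2\times2$ stochastic block, and in the latter case their distance is $|\det T_{w^3}|$. So column $a$ of the whole word changes by at most $\eta$. The same holds for column $b$.

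In $T_{w^1}$, one of the columns $a,b$ is a unit vector $\mathbf e_z$, and the other is a distribution $\xi$ on the two remaining states. Write the third column as $\theta\xi'+(1-\theta)\mathbf e_z$, with $\xi'$ on those two states. Its distance from $\theta\xi+(1-\theta)\mathbf e_z$ equals $|\det T_{w^1}|\le\eta$. So the third column of the whole word changes by at most $3\eta$.

**Conclusion.** Cut a reduced word, from the right, into shortest nonseparating factors. Each is one letter followed by a separating word, and the leftover prefix is separating. Fix $k$. If there are more than $k$ factors, discard everything before the last $k$. By contraction, this changes the value by at most $(1-\gamma)^k$. Then shorten the at most $k+1$ separating words that remain.

The result has computably bounded length, and the total error is at most $(1-\gamma)^k+3(k+1)\eta$. Choose $k$ and then $\eta$ to make this small, and search all words up to that length. ∎

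## Supplementary Note 7. Four states

**Proposition 1.** *An algorithm approximating to within $1/5$ the capacity of information-stable FSMCs with four states would decide whether $\ln a\ln b>\ln c\ln d$ for rationals $a,b,c,d>1$. By symmetry it would also decide equality.*

*Proof.* Let $\theta=1/10$. After raising the four numbers to a common power, assume $c,d\ge10$. Put $\mu_1=1/c$, $\mu_2=1/d$, $\lambda_1=1/(ac)$ and $\lambda_2=1/(bd)$.

Consider a PFA with states $0,1,2,*$. State $0$ is initial and is the only rejecting state. Each letter has an input type and an output type in $\{1,2\}$. Transitions not mentioned are loops.

* The letter $\mathsf d_i$, for $i=1,2$, has types $(i,i)$. State $3-i$ stays with probability $\mu_i$ and otherwise goes to $0$. State $*$ stays with probability $\lambda_i$ and otherwise goes to $i$.
* The letter $\mathsf t$ has types $(1,2)$. State $1$ goes to $*$ with probability $\theta$ and otherwise to $2$. State $2$ goes to $1$ with probability $\theta$ and otherwise to $0$. State $*$ goes to $0$.
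* The letter $\#$ has types $(2,1)$ and two stages. First, $2$ goes to $1$, state $*$ goes to $0$, and $1$ goes to $0$ with probability $1-\theta$. Second, $1$ goes to $*$ and $0$ goes to $2$, each with probability $\theta$.

Only the second stage of $\#$ raises the acceptance probability, and it does so by at most $\theta$. After a letter of output type $j$, states $3-j$ and $*$ each have mass at most $\theta$. If the next letter has input type $3-j$, it leaves acceptance probability at most $3\theta$, not counting a second stage.

Let $\pi$ be the acceptance probability between the two stages of a letter $\#$. At the first $\#$ it is zero. If the types fail to match anywhere from one $\#$ to the next, the next value is $\pi'\le3\theta$. Otherwise the enclosed word is $\mathsf d_1^{n_1}\mathsf t\,\mathsf d_2^{n_2}$, and $\pi'=\pi(1-f)+(1-\pi)g$, where
$$g=\theta^3\mu_1^{n_1}\mu_2^{n_2},\qquad f=1-(1-\theta\lambda_1^{n_1})(1-\theta\lambda_2^{n_2}).$$

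The inequality $\mu_1^{n_1}\mu_2^{n_2}>\max(\lambda_1^{n_1},\lambda_2^{n_2})$ says that $a^{n_1}>d^{n_2}$ and $b^{n_2}>c^{n_1}$. It has a solution exactly when $\ln a\ln b>\ln c\ln d$. If it has one, multiples of the solution give $f/g\to0$, so the value is $1$. If it has none, then always $g\le\theta^2f$. By induction $\pi\le3\theta$, so the value is at most $4\theta=2/5$.

Add two identity letters and a letter that resets the state to $0$. The value is unchanged and positive, and Lemma 1 applies. ∎
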